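# Cramér's theorem for Bures–Wasserstein and Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe and Santoro proved a large deviation principle (LDP) for empirical Bures–Wasserstein barycenters. They assume that all exponential moments are finite and that the sampled covariances are comparable to one fixed operator. We prove a weak LDP with an explicit rate function, in any dimension, with neither assumption. It covers every law on injective covariances and many laws on finite-rank covariances. For these laws we give a necessary and sufficient condition for the full LDP with a good rate function. The same theorems hold for Wasserstein barycenters over any separable Hilbert space. We also show that the previously known explicit upper bound for multivariate Wasserstein barycenters is not always sharp.

## 1. Introduction

Let $\mathcal H$ be a real separable Hilbert space. Throughout, $(\mathcal X,d)$ is one of two Polish spaces:

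* the space $\mathbb K$ of non-negative trace-class operators on $\mathcal H$, with
$$d^2(M,\Sigma)=\operatorname{tr}M+\operatorname{tr}\Sigma-2\operatorname{tr}(\Sigma^{1/2}M\Sigma^{1/2})^{1/2};$$
* the space $\mathcal W=\mathcal P_2(\mathcal H)$, with the 2-Wasserstein distance.

Write $\mathbb K_+$ for the injective elements of $\mathbb K$. Let $|x|$ be the distance from $x$ to the zero operator, or to $\delta_0$, and let $B_R=\{|x|\le R\}$. Convex combinations in $\mathcal X$ always refer to the linear structure of operators or measures.

Let $y_1,y_2,\dots$ be i.i.d. with law $P$ on $\mathcal X$, and let $P_n$ be their empirical measure. Let $b_n$ be any measurable choice of minimizer of $x\mapsto\sum_{i\le n}d^2(x,y_i)$.

A *weak LDP* consists of the large deviation lower bound for open sets and the upper bound for compact sets. A rate function is *good* if its sublevel sets are compact. Relative entropy is denoted by $H(Q|P)$.

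### 1.1 Previous results

Consider the following conditions.

* **(E)** $\int e^{\lambda|y|}dP(y)<\infty$ for every $\lambda>0$.
* **(C)** $\int e^{\lambda|y|}dP(y)<\infty$ for some $\lambda>0$.
* **(R)** For some $S\in\mathbb K_+$, we have $c_1(\Sigma)S\preceq\Sigma\preceq c_2(\Sigma)S$ almost surely, where $c_1>0$ and $\int c_2\,dP<\infty$.

Let $t_x^y$ denote the optimal transport map from $x$ to $y$. The main theorem of Jaffe and Santoro [JS] states that, under (E) and (R), $(b_n)$ satisfies an LDP in $\mathbb K_+$ with good rate function
$$I_{\tan}(M)=\sup_A\Big(-\log\int e^{\operatorname{tr}(AM(t_M^\Sigma-\mathrm{Id}))}dP(\Sigma)\Big).$$
Here $A$ ranges over self-adjoint operators such that $M^{1/2}A$ is Hilbert–Schmidt.

For absolutely continuous measures on a Euclidean space, [JS] prove under (E) an upper bound with the analogous function
$$I_{\tan}(\mu)=\sup_{\alpha\in L^2(\mu)}\Big(-\log\int e^{\langle\alpha,\,t_\mu^\nu-\mathrm{id}\rangle_{L^2(\mu)}}dP(\nu)\Big).$$
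They leave the matching lower bound open in dimension at least two.

Jaffe [J] extended the LDP to a large class of metric spaces. That result assumes (E) and uniqueness of barycenters, and has the implicit rate function
$$J(x)=\inf\{H(Q|P):Q\in\mathcal P_1(\mathcal X),\ x\text{ is a barycenter of }Q\}.$$
To my knowledge these are the best previous results. They rest on the contraction principle and on Sanov's theorem in the $W_1$ topology. The latter holds if and only if (E) does [WWW], so weakening (E) requires a different argument.

### 1.2 New results

Define
$$g_{x,z}(y)=d^2(z,y)-d^2(x,y),\qquad \psi_x(\lambda,z)=-\log\int e^{\lambda g_{x,z}}dP,$$
$$I(x)=\sup_{\lambda\ge0,\ z\in\mathcal X}\psi_x(\lambda,z)\in[0,\infty].\tag{1}$$
This definition needs no moments and no transport maps. Define also
$$\Delta_y(x,z)=\tfrac12d^2(x,y)+\tfrac12d^2(z,y)-d^2\big(\tfrac{x+z}2,y\big),\qquad \kappa=-\log\sup_{x\ne z}P\{y:\Delta_y(x,z)=0\}.$$
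By Lemma 2 below, $\kappa=\infty$ in each of the following cases:

* $P(\mathbb K_+)=1$.
* $P$ is the law of $\sum_{j\le r}\xi_j\otimes\xi_j$, for any $r\ge1$ and independent non-degenerate centered Gaussian vectors $\xi_j$.
* $\mathcal X=\mathcal W$ and $P$-almost every measure is *regular*, meaning that it vanishes on Gaussian null sets. In finite dimension this is absolute continuity.

**Theorem A (no moment assumption).** *Let $P$ be any Borel probability measure on $\mathcal X$. Then $I$ is lower semicontinuous, and the following hold.*

*(a) For all $n\ge1$, $x,z\in\mathcal X$ and $r,\lambda\ge0$,*
$$\mathbb P\big(d(b_n,x)\le r\big)\le\exp\{-n(\psi_x(\lambda,z)-\lambda r^2)\}.$$
*For compact $K$, we have $\limsup_n\frac1n\log\mathbb P(b_n\in K)\le-\inf_KI$.*

*(b) If $U$ is open, $x\in U$ and $I(x)<\kappa$, then $\liminf_n\frac1n\log\mathbb P(b_n\in U)\ge-I(x)$.*

*In particular, if $\kappa=\infty$, then $(b_n)$ satisfies the weak LDP in $\mathcal X$ with rate function $I$.*

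Fix an orthonormal basis of $\mathcal H$, and let $\pi_m$ be the projection onto its first $\min(m,\dim\mathcal H)$ vectors. For a random vector $X$, put $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$. Write $X\sim x$ if $X$ has law $x\in\mathcal W$, or has law $N(0,x)$ with $x\in\mathbb K$. For $X\sim x$, set
$$q_m(x)=\|X-\pi_mX\|_2+s_m(X),\qquad s_m(X)=\sup_{0\le w\le1,\ \mathbb Ew\le1/m}\big(\mathbb E\,w\|X\|^2\big)^{1/2}.\tag{2}$$
Conditioning the random weight $w$ on $X$ shows that this depends only on $x$. Our condition is the following.

* **(T)** For every $\lambda>0$ there is $m$ such that $\int e^{\lambda q_m}dP<\infty$.

**Theorem B (necessary and sufficient condition).** *For any $P$, the sequence $(b_n)$ is exponentially tight if and only if* (T) *holds. If $\kappa=\infty$, then $(b_n)$ satisfies an LDP with some good rate function if and only if* (T) *holds, and the rate function is then $I$.*

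*For $\mathcal X=\mathbb K$, condition* (T) *is equivalent to* (C) *together with*
$$\forall\lambda>0\ \ \exists m:\quad\int\exp\Big(\lambda\sqrt{\operatorname{tr}((\mathrm{Id}-\pi_m)\Sigma)}\Big)dP(\Sigma)<\infty.\tag{3}$$
*For covariance matrices it is therefore just* (C).

**Theorem C (the rate function).**

*(a) Always $I\le J$. If $\kappa=\infty$, then $I$ is the lower semicontinuous envelope of $J$. Under* (E), *$I=J$.*

*(b) We have $I_{\tan}\le I$ on $\mathbb K_+$, with equality if* (C) *holds or $\dim\mathcal H<\infty$.*

*(c) Let $\dim\mathcal H<\infty$. Then $I_{\tan}(\mu)\le I(\mu)$ for absolutely continuous $\mu\in\mathcal W$. Equality holds under* (C) *if the density of $\mu$ is bounded away from zero on compact sets.*

*(d) If $\dim\mathcal H<\infty$ and $P(\mathbb K_+)=1$, then $I=\infty$ on $\mathbb K\setminus\mathbb K_+$.*

Thus (R) is replaced by injectivity, or less, and (E) is replaced by the optimal condition. The state space must be $\mathbb K$ in this generality, because injective operators can have a non-injective barycenter [Z].

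Section 7 shows that the threshold $\kappa$ is sharp, and that $I_{\tan}$ can be the wrong rate function outside the equality cases of Theorem C. It also confirms the conjecture of [JS] that the rate function need not be geodesically convex.

Theorems A and B are modeled on the linear theory of Bahadur–Zabell [BZ] and de Acosta [dA]. Chernoff exponents are also a classical tool for $M$-estimators; see [Ar]. The point that lets us dispense with moments is Lemma 3: the local Lipschitz constant of the Fréchet functional is controlled by the size of its *minimizer*. We combine this with a minimax argument.

## 2. Geometry

For square-integrable $X$, let $[X]$ be its law if $\mathcal X=\mathcal W$, and the operator $\mathbb E\,X\otimes X$ if $\mathcal X=\mathbb K$. Then
$$d([X],[Y])\le\|X-Y\|_2.\tag{4}$$
For $\mathbb K$ this is Gelbrich's inequality [G]. Indeed, let $M=[X]$ and $\Sigma=[Y]$. The maps $h\mapsto\langle h,X\rangle$ and $h\mapsto\langle h,Y\rangle$ have polar decompositions $UM^{1/2}$ and $V\Sigma^{1/2}$. Hence
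$$\mathbb E\langle X,Y\rangle=\operatorname{tr}(M^{1/2}U^*V\Sigma^{1/2})\le\operatorname{tr}(\Sigma^{1/2}M\Sigma^{1/2})^{1/2}.$$

For any $x,y$ there is an *optimal pair* $X\sim x$, $Y\sim y$ attaining equality in (4) [AGS, G]. By the gluing lemma, finitely many couplings with the same first marginal can be realized with the same $X$.

Put
$$c(x,y)=\tfrac12\big(|x|^2+|y|^2-d^2(x,y)\big)=\max\{\mathbb E\langle X,Y\rangle:[X]=x,\ [Y]=y\}.$$
This function is symmetric. It satisfies $|c(x,y)|\le|x||y|$, and $c([tX],y)=t\,c([X],y)$ for $t\ge0$.

Given $x,x'$, fix an optimal pair $(X,X')$ and put $u=[X-X']$. Gluing on an optimal pair $(X,Y)$ for $(x,y)$ gives
$$c(x,y)\le c(x',y)+c(u,y)\quad\text{for all }y,\qquad\text{where }|u|=d(x,x').\tag{5}$$
Note that $u$ does not depend on $y$. In particular, $c(\cdot,y)$ is $|y|$-Lipschitz.

On $B_R$, write $x_k\rightharpoonup x$ for convergence of all matrix entries (in $\mathbb K$), or for narrow convergence of all finite-dimensional marginals (in $\mathcal W$). We call this weak convergence. Similar notions are used in [J, JS].

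**Lemma 1.** *The ball $B_R$ is weakly compact and metrizable. On it, $|\cdot|$ is weakly lower semicontinuous and each $c(\cdot,y)$ is weakly continuous. If $x_k\rightharpoonup x$ and $|x_k|\to|x|$, then $d(x_k,x)\to0$.*

*Proof.* For $\mathbb K$, compactness and lower semicontinuity follow from a diagonal argument and Fatou's lemma. For $\mathcal W$, regard $B_R$ as a set of probability measures on $\mathbb R^{\mathbb N}$. It is tight. It is closed because $\mu\mapsto\int\sum_iu_i^2\,d\mu(u)$ is lower semicontinuous. Both topologies are metrizable.

On $B_R$ we have $|c(x,y)-c(x,y')|\le R\,d(y,y')$, so it suffices to prove continuity of $c(\cdot,y)$ for a dense set of $y$.

In $\mathbb K$, take $y=\pi_my\pi_m$. Then $c(x,y)$ is a continuous function of the finite matrix $\pi_mx\pi_m$.

In $\mathcal W$, take $y$ with bounded support in $\pi_m\mathcal H$. By gluing, $c(x,y)$ is a $W_1$-Lipschitz function of $(\pi_m)_\#x$. Narrow convergence with bounded second moments implies $W_1$ convergence, which gives continuity.

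Finally, under the last hypothesis, $d^2(x_k,x)=|x_k|^2+|x|^2-2c(x_k,x)\to0$. ∎

The next lemma is the usual mechanism behind uniqueness of barycenters [AC, BJL].

**Lemma 2.** *Each function $d^2(\cdot,y)$ is convex, so $\Delta_y\ge0$. In $\mathbb K$, we have $\Delta_\Sigma(M,N)=0$ if and only if $\Sigma(M-N)\Sigma=0$. In $\mathcal W$, if $y$ is regular and $\Delta_y(x,z)=0$, then $x=z$.*

*Proof.* Mixing two optimal pairs and applying (4) gives convexity. Since $|\cdot|^2$ is affine,
$$\Delta_y(x,z)=2c\big(\tfrac{x+z}2,y\big)-c(x,y)-c(z,y).\tag{6}$$

In $\mathbb K$, put $A=\Sigma^{1/2}M\Sigma^{1/2}$ and $B=\Sigma^{1/2}N\Sigma^{1/2}$. In an orthonormal eigenbasis $(f_i)$ of $A+B$,
$$2\Big\langle\sqrt{\tfrac{A+B}2}\,f_i,f_i\Big\rangle\ge\sqrt{\langle Af_i,f_i\rangle}+\sqrt{\langle Bf_i,f_i\rangle}\ge\langle\sqrt Af_i,f_i\rangle+\langle\sqrt Bf_i,f_i\rangle.$$
If $\Delta_\Sigma(M,N)=0$, all these inequalities are equalities. The second then makes $f_i$ an eigenvector of both $A$ and $B$, and the first makes the two eigenvalues equal. Hence $A=B$. The converse is clear from (6). Since $\Sigma$ and $\Sigma^{1/2}$ have the same range closure, $A=B$ is equivalent to $\Sigma(M-N)\Sigma=0$.

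In $\mathcal W$, if $\Delta_y(x,z)=0$, the average of optimal plans from $y$ to $x$ and from $y$ to $z$ is optimal. An optimal plan with regular first marginal is induced by a map [AGS, Theorem 6.2.10]. So the two plans coincide. ∎

This gives the first and third cases of $\kappa=\infty$ listed above. In the second case, $\Sigma(M-N)\Sigma=0$ forces $\langle(M-N)\xi_1,\xi_1\rangle=0$, which has probability zero when $M\ne N$.

For $Q\in\mathcal P_1(\mathcal X)$, define
$$\Phi_Q(x)=\int c(x,y)\,dQ(y),\qquad G_Q(x)=|x|^2-2\Phi_Q(x),\qquad\mathcal E_Q(x)=G_Q(x)-\inf G_Q,$$
and put $a_Q=\sup_{B_1}\Phi_Q\in[0,\int|y|\,dQ]$. Since $G_Q(x)=\int(d^2(x,y)-|y|^2)\,dQ(y)$, the barycenters of $Q$ are the zeros of the *excess* $\mathcal E_Q$.

The function $G_Q$ is convex. By Lemma 1 and dominated convergence, it is weakly lower semicontinuous on balls. Also
$$|G_Q(x)-G_{Q'}(x)|\le2|x|\,W_1(Q,Q').\tag{7}$$

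**Lemma 3.** *We have*
$$\inf_{B_R}G_Q=(a_Q-R)_+^2-a_Q^2,\qquad\mathcal E_Q(x)\ge(|x|-a_Q)^2.$$
*Barycenters exist, and every barycenter $b$ satisfies $|b|=a_Q$. Moreover, $\Phi_Q$ is $a_Q$-Lipschitz.*

*Proof.* Homogeneity gives $\Phi_Q(x)\le a_Q|x|$, so $G_Q(x)\ge(|x|-a_Q)^2-a_Q^2$. Dilating near-maximizers of $\Phi_Q$ on $B_1$ by the factor $\min(a_Q,R)$ gives the matching upper bound for the infimum. In particular $\inf G_Q=-a_Q^2$, and this value is attained on $B_{a_Q}$ by weak compactness.

Integrating (5) gives $\Phi_Q(x)-\Phi_Q(x')\le\Phi_Q(u)\le a_Q\,d(x,x')$. ∎

The next lemma is also known in substance. It combines the multi-marginal representation of [AC] with the reverse variance inequality of non-negative curvature [O].

**Lemma 4.** *If $b$ is a barycenter of $P_n$, there are $X\sim b$ and $Y_i\sim y_i$ with $X=\frac1n\sum_iY_i$. Moreover, $\mathcal E_{P_n}(x)\le d^2(x,b)$ for every $x$.*

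*Proof.* Let $F(x)=\frac1n\sum_id^2(x,y_i)$. Choose $X\sim b$, $Y_i\sim y_i$ and $Z\sim x$ so that all the pairs $(X,Y_i)$ and $(X,Z)$ are optimal. With $\bar Y=\frac1n\sum_iY_i$,
$$F(b)=\|X-\bar Y\|_2^2+\frac1n\sum_i\|\bar Y-Y_i\|_2^2\ge\|X-\bar Y\|_2^2+F([\bar Y]).$$
Minimality forces $X=\bar Y$. Hence
$$F(x)\le\frac1n\sum_i\|Z-Y_i\|_2^2=\|Z-X\|_2^2+F(b).\qquad∎$$

## 3. Duality

We use two standard entropy inequalities. For $g\in L^1(Q)$ and any measurable set $A$,
$$-\log\int e^gdP\le H(Q|P)-\int g\,dQ,\tag{8}$$
$$Q(A)\log\frac1{P(A)}\le H(Q|P)+h(Q(A)),\tag{9}$$
where $h(t)=-t\log t-(1-t)\log(1-t)$.

Let $\mathcal Q$ be the convex set of probability measures with bounded support and bounded density with respect to $P$. If $g$ is bounded on bounded sets, the infimum over $\mathcal Q$ of the right side of (8) equals the left side. To see this, take $dQ\propto e^g1_{B_L}dP$ and let $L\to\infty$. This also applies when $\int e^gdP=\infty$. Therefore
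$$\psi_x(\lambda,z)=\inf_{Q\in\mathcal Q}\big\{H(Q|P)+\lambda(G_Q(x)-G_Q(z))\big\}.\tag{10}$$

We also use Fan's minimax theorem [F] in the following form. Let $C$ be a convex set with a compact Hausdorff topology, and let $D$ be a convex set. Suppose $f:C\times D\to\mathbb R$ is concave and upper semicontinuous in its first variable, and convex in its second. Then $\sup_C\inf_Df=\inf_D\sup_Cf$.

**Proposition 5.**

*(a) If $Q_k\in\mathcal P_1(\mathcal X)$ and $\mathcal E_{Q_k}(x)\to0$, then $I(x)\le\liminf_kH(Q_k|P)$.*

*(b) If $I(x)<\infty$, there are $Q_k\in\mathcal Q$ with $\mathcal E_{Q_k}(x)\to0$ and $H(Q_k|P)\to I(x)$.*

*(c) $I$ is lower semicontinuous.*

*Proof.* (a) By (8), $\psi_x(\lambda,z)\le H(Q_k|P)+\lambda\mathcal E_{Q_k}(x)$. Let $k\to\infty$ and take the supremum over $\lambda$ and $z$.

(b) Put $R=|x|+1$. Apply the minimax theorem to
$$f(z,Q)=H(Q|P)+k\big(G_Q(x)-G_Q(z)\big)$$
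on $B_R\times\mathcal Q$, with the weak topology on $B_R$. By (10), there is $Q_k\in\mathcal Q$ such that
$$H(Q_k|P)+k\delta_k\le I(x)+\frac1k,\qquad\text{where }\ \delta_k:=G_{Q_k}(x)-\inf_{B_R}G_{Q_k}\ge0.$$
Thus $\delta_k\to0$. By Lemma 3,
$$\delta_k=\mathcal E_{Q_k}(x)-(a_{Q_k}-R)_+^2\ge(a_{Q_k}-|x|)^2-(a_{Q_k}-R)_+^2.$$
The right side is at least $1$ if $a_{Q_k}\ge R$. So for large $k$ we have $a_{Q_k}<R$ and $\mathcal E_{Q_k}(x)=\delta_k$. Together with (a), this proves (b).

(c) Let $x_j\to x$ with $I(x_j)\le t<\infty$. By (b), choose $Q_j$ with $H(Q_j|P)\le t+1/j$ and $\mathcal E_{Q_j}(x_j)\le1/j$. Lemma 3 gives $a_{Q_j}\le|x_j|+1$, and then
$$\mathcal E_{Q_j}(x)\le\frac1j+\big(|x|+|x_j|+2a_{Q_j}\big)\,d(x,x_j)\to0.$$
By (a), $I(x)\le t$. ∎

The measures $Q_k$ need not converge in $W_1$, and we have no bound on their first moments. The next lemma shows that their barycenters converge nevertheless.

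**Lemma 6.** *Let $Q_k\in\mathcal P_1(\mathcal X)$ satisfy $\limsup_kH(Q_k|P)<\kappa$. If $\mathcal E_{Q_k}(x)\to0$ and $\mathcal E_{Q_k}(z_k)\to0$, then $d(z_k,x)\to0$.*

*Proof.* By Lemma 3, $a_{Q_k}\to|x|$, and hence $|z_k|\to|x|$. By Lemma 1, it suffices to show that $x$ is the only weak limit point of $(z_k)$. Suppose instead that $z_k\rightharpoonup z\ne x$ along a subsequence.

We have
$$0\le\int\Delta_y(x,z_k)\,dQ_k(y)\le\tfrac12\mathcal E_{Q_k}(x)+\tfrac12\mathcal E_{Q_k}(z_k)\to0.$$
By Markov's inequality, there are positive numbers $\eta_k\to0$ such that the sets $A_k=\{y:\Delta_y(x,z_k)\le\eta_k\}$ satisfy $Q_k(A_k)\to1$.

By (6) and Lemma 1, $\Delta_y(x,z_k)\to\Delta_y(x,z)$ for every $y$. So any $y$ that belongs to infinitely many $A_k$ satisfies $\Delta_y(x,z)=0$. Consequently $\limsup_kP(A_k)\le e^{-\kappa}$. Now (9) gives $\liminf_kH(Q_k|P)\ge\kappa$ along the subsequence, a contradiction. ∎

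## 4. Proof of Theorem A

Lower semicontinuity is Proposition 5(c).

**Upper bound.** If $d(b_n,x)\le r$, Lemma 4 gives
$$\frac1n\sum_{i\le n}g_{x,z}(y_i)=G_{P_n}(z)-G_{P_n}(x)\ge-\mathcal E_{P_n}(x)\ge-r^2.$$
The exponential Markov inequality yields the first claim of (a).

Let $K$ be compact and $t<\inf_KI$. For each $x\in K$, choose $\lambda$ and $z$, and then $r>0$, so that $\psi_x(\lambda,z)-\lambda r^2>t$. Finitely many of the resulting balls cover $K$. Hence $\mathbb P(b_n\in K)=O(e^{-nt})$, which proves (a).

**Lower bound.** Let $x\in U$ with $I(x)<\kappa$, and let $\varepsilon>0$. Take $Q_k$ from Proposition 5(b). By Lemma 6, for all large $k$,
$$\{z:\mathcal E_{Q_k}(z)\le1/k\}\subset U,\qquad H(Q_k|P)\le I(x)+\varepsilon.$$
Fix such a $k$, write $Q=Q_k$, and choose $L$ with $Q(B_L)=1$. Define
$$A_n=\{(y_1,\dots,y_n)\in B_L^n:\ 4L\,W_1(P_n,Q)\le1/k\}.$$
Under i.i.d. sampling from $Q$, empirical measures converge narrowly to $Q$ almost surely. On a bounded set this implies $W_1$ convergence, so $Q^{\otimes n}(A_n)\to1$.

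On $A_n$, all barycenters of $P_n$ and of $Q$ lie in $B_L$, by Lemma 3. Applying (7) twice shows that every barycenter $b$ of $P_n$ satisfies
$$\mathcal E_Q(b)\le4L\,W_1(P_n,Q)\le1/k,$$
and therefore lies in $U$. Applying (9) to the product measures gives
$$\frac1n\log\mathbb P(b_n\in U)\ge\frac1n\log P^{\otimes n}(A_n)\ge-\frac{H(Q|P)+n^{-1}\log2}{Q^{\otimes n}(A_n)}.$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 5. Proof of Theorem B

The expression defining $q_m$ in (2) is a seminorm in $X$, bounded by $2\|X\|_2$. Hence $q_m$ is 2-Lipschitz on $\mathcal X$ and $q_m\le2|\cdot|$. Also $q_m\downarrow0$ pointwise. The representation in Lemma 4 gives
$$nq_m(b_n)\le\sum_{i\le n}q_m(y_i),\qquad q_m(y_n)\le nq_m(b_n)+\sum_{i<n}q_m(y_i).\tag{11}$$
Taking $w=1/m$, and using Hölder's inequality, we obtain respectively
$$m^{-1/2}\|X\|_2\le s_m(X)\le m^{1/p-1/2}\|X\|_p\qquad(p>2).\tag{12}$$

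**A compactness criterion.** Suppose $q_m(x)\le\varepsilon$ and $X\sim x$. By (12) and Chebyshev's inequality, $\mathbb P(\|X\|>m\varepsilon)\le1/m$. So $Z=\pi_mX\,1_{\{\|X\|\le m\varepsilon\}}$ satisfies $\|X-Z\|_2\le q_m(x)\le\varepsilon$.

The vector $Z$ takes values in a finite-dimensional ball. Thus $[Z]$ lies in a compact subset of $\mathcal X$ that depends only on $m$ and $\varepsilon$. It follows that, for any integers $m_j$, the closed set
$$K_L=\bigcap_{j>L}\{q_{m_j}\le1/j\}$$
is totally bounded, hence compact.

**Sufficiency.** Assume (T). By dominated convergence, we can choose $m_j$ with $\int\exp(j^2q_{m_j})\,dP\le e$. By (11) and Markov's inequality,
$$\mathbb P\big(q_{m_j}(b_n)>1/j\big)\le e^{-n(j-1)}.$$
Thus $\mathbb P(b_n\notin K_L)\le2e^{-nL}$ for every integer $L\ge1$, which is exponential tightness.

A weak LDP together with exponential tightness gives the full LDP, and its rate function is good [DZ, Lemma 1.2.18]. When $\kappa=\infty$, Theorem A therefore gives the LDP with good rate function $I$.

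**Necessity.** Assume either exponential tightness or an LDP with a good rate function. If closed sets $F_m$ decrease to $\emptyset$, then any given compact set is disjoint from $F_m$ for large $m$. So under either assumption,
$$\lim_{m\to\infty}\limsup_{n\to\infty}\frac1n\log\mathbb P(b_n\in F_m)=-\infty.\tag{13}$$

We first show that $P$ has a first moment. Lemma 3 gives $|\Phi_{P_n}(x)|\le|b_n||x|$. Evaluating the identity
$$c(\cdot,y_n)=n\Phi_{P_n}-(n-1)\Phi_{P_{n-1}}$$
at $y_n$ therefore gives $|y_n|\le n|b_n|+(n-1)|b_{n-1}|$. By (13) with $F_m=\{|x|\ge m\}$, there is $R$ such that $\mathbb P(|b_n|\ge R)\le e^{-n}$ for large $n$. Hence $P(|y|>2nR)\le2e^{1-n}$ for large $n$, and $\int|y|\,dP<\infty$.

By dominated convergence, $\int q_m\,dP\to0$. Fix $\lambda>0$. By (13) with $F_m=\{q_m\ge1\}$, we can choose $m$ such that
$$\int q_m\,dP\le\tfrac12,\qquad\mathbb P\big(q_m(b_n)\ge1\big)\le e^{-3\lambda n}\ \text{ for large }n.$$
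The event $\{\sum_{i<n}q_m(y_i)\le n\}$ has probability at least $1/2$ and is independent of $y_n$. The second inequality in (11) now gives
$$\tfrac12P(q_m\ge2n)\le\mathbb P\big(q_m(b_n)\ge1\big)\le e^{-3\lambda n}$$
for large $n$. Hence $\int e^{\lambda q_m}dP<\infty$, which is (T).

**The case $\mathbb K$.** For $X\sim N(0,\Sigma)$ we have $\|X-\pi_mX\|_2^2=\operatorname{tr}((\mathrm{Id}-\pi_m)\Sigma)$ and $\|X\|_4^4\le3\|X\|_2^4$. By (12),
$$m^{-1/2}|\Sigma|\le s_m(X)\le(3/m)^{1/4}|\Sigma|.$$
So (T) implies (C) and (3). The converse follows from the Cauchy–Schwarz inequality, taking $m$ large. ∎

**Remark.** We have (E) ⇒ (T) ⇒ (C), and neither implication reverses in general. Fix $S\in\mathbb K_+$.

* If $\xi$ is exponentially distributed, the law of $\xi^2S$ satisfies (T) but not (E).
* In infinite dimension, with basis $(e_k)_{k\ge1}$, the law that gives mass $2^{-k}$ to $S+k^2e_k\otimes e_k$ satisfies (C) but not (T).

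For $\mathcal W$ with $\dim\mathcal H<\infty$, (12) shows that (T) holds if, for some $p>2$, the quantity $(\int\|u\|^pd\nu(u))^{1/p}$ has one finite exponential moment under $P$.

## 6. Proof of Theorem C

**(a)** Proposition 5(a) gives $I\le J$. Suppose $I(x)<\infty$, and take $Q_k$ from Proposition 5(b).

If $\kappa=\infty$, the barycenters $z_k$ of $Q_k$ converge to $x$ by Lemma 6, and $J(z_k)\le H(Q_k|P)\to I(x)$. Since $I$ is lower semicontinuous, it is the envelope of $J$.

Under (E), the sublevel sets of $H(\cdot|P)$ are $W_1$-compact [WWW]. So $(Q_k)$ has a $W_1$ limit point $Q$ with $H(Q|P)\le I(x)$. By (7), $x$ is a barycenter of $Q$. Thus $J(x)\le I(x)$.

**The inequalities in (b) and (c).** Let $X\sim x$. In both cases $(X,t_x^yX)$ is an optimal pair, by [CMT] and by Brenier's theorem respectively. For $V=AX$, or $V=\alpha(X)$, put
$$\ell_V(y)=\mathbb E\langle V,t_x^yX-X\rangle.$$
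Then $I_{\tan}(x)=\sup_V(-\log\int e^{\ell_V}dP)$. By (4), for all real $s$,
$$d^2([X+sV],y)\le d^2(x,y)-2s\ell_V(y)+s^2\|V\|_2^2.\tag{14}$$
Integrating against $Q\in\mathcal Q$ and optimizing over $s$ gives
$$\Big|\int\ell_V\,dQ\Big|\le\|V\|_2\sqrt{\mathcal E_Q(x)}.\tag{15}$$
If $I(x)<\infty$, apply (8) with $g=\ell_V$ and the measures $Q_k$ of Proposition 5(b). This gives $I_{\tan}(x)\le I(x)$.

**The equality cases.** Call $z$ *admissible* if there is $V$ with $g_{x,z}\ge\ell_V$ everywhere. For admissible $z$ we have $\psi_x(\lambda,z)\le I_{\tan}(x)$ for all $\lambda\ge0$.

Under (C), it suffices to show that admissible points are dense. Indeed, let $z_j\to z$ with $z_j$ admissible, and let $0<\theta<1$. Hölder's inequality gives
$$\int e^{\theta\lambda g_{x,z_j}}dP\le\Big(\int e^{\lambda g_{x,z}}dP\Big)^\theta\Big(\int e^{\frac{\theta\lambda}{1-\theta}g_{z,z_j}}dP\Big)^{1-\theta}.$$
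Since $|g_{z,z_j}(y)|\le d(z,z_j)(|z|+|z_j|+2|y|)$, the last factor tends to $1$ by (C). So $I_{\tan}(x)\ge\theta\psi_x(\lambda,z)$, and we let $\theta\to1$.

*Admissible points in $\mathbb K$.* Let $x=M\in\mathbb K_+$. Work in an eigenbasis of $M$, with eigenvalues $m_i>0$. Suppose $N=M+D\in\mathbb K$, where $D$ has finitely many nonzero entries. Put $A_{ij}=D_{ij}/(m_i+m_j)$, so that
$$[X+sAX]=M+sD+s^2AMA.$$
This operator differs from $M+sD$ only in a finite block on which $M$ is positive definite. The distance $d$ is at most the Hilbert–Schmidt distance between square roots, so these two operators are at distance $O(s^2)$.

The function $f(s)=d^2(M+sD,y)$ is convex on $[-s_0,1]$ for some $s_0>0$. By (14), $f(-s)\le f(0)+2s\ell_{AX}(y)+O(s^2)$. Hence, as $s\downarrow0$,
$$g_{M,N}(y)=f(1)-f(0)\ge\frac{f(0)-f(-s)}s\ge-2\ell_{AX}(y)-O(s).$$
So $N$ is admissible, with $V=-2AX$.

In finite dimension every $N$ has this form, and (C) is not needed. In general, any $N\in\mathbb K$ is the limit of the admissible points $\pi_mN\pi_m+(\mathrm{Id}-\pi_m)M$, by Lemma 1 applied in the eigenbasis of $M$.

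*Admissible points in $\mathcal W$.* Let $x=\mu$ have a density $f$ that is bounded away from zero on compact sets. Suppose $\rho=\mu+\sigma\in\mathcal W$, where the signed measure $\sigma$ has a bounded density supported in a Euclidean ball $B$. Since $\sigma$ has total mass zero, the Poincaré inequality and the Riesz representation theorem give $w\in L^2(B;\mathcal H)$ with
$$\int\phi\,d\sigma=\int_B\langle\nabla\phi,w\rangle\,du\qquad\text{for all }\phi\in H^1(B).$$

Write $t_\mu^\nu=\nabla\varphi$ with $\varphi$ convex. This function is finite everywhere because $\mu$ has full support. It is $\mu$-integrable because it lies between an affine function and $\varphi(0)+\langle\nabla\varphi(u),u\rangle$.

Fenchel's inequality gives $c(\rho,\nu)\le\int\varphi\,d\rho+\int\varphi^*d\nu$, with equality when $\rho=\mu$. Hence
$$g_{\mu,\rho}(\nu)\ge\int\big(\|u\|^2-2\varphi(u)\big)\,d\sigma(u)=\big\langle-2\cdot1_Bw/f,\ t_\mu^\nu-\mathrm{id}\big\rangle_{L^2(\mu)}.$$
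The field $1_Bw/f$ lies in $L^2(\mu)$ and does not depend on $\nu$. So $\rho$ is admissible.

Finally, measures $\rho_0$ with bounded, compactly supported density are dense in $\mathcal W$. With $A_k=\{\|u\|\le k,\ f\le k\}$, each such $\rho_0$ is the limit of the admissible measures $\mu|_{A_k^c}+\mu(A_k)\rho_0$.

**(d)** Let $M$ be singular and $N=M+s^2\mathrm{Id}$. The ordered eigenvalues of $\Sigma^{1/2}N\Sigma^{1/2}$ dominate those of $\Sigma^{1/2}M\Sigma^{1/2}$. The smallest one increases from $0$ to at least $s^2\lambda_{\min}(\Sigma)$. Hence
$$g_{M,N}(\Sigma)\le s^2\dim\mathcal H-2s\sqrt{\lambda_{\min}(\Sigma)}.$$
By dominated convergence, $\psi_M(s^{-2},N)\to\infty$ as $s\downarrow0$. ∎

## 7. Examples

**Example 1: the threshold $\kappa$ is sharp.** Let $\mathcal H=\mathbb R^2$, $0<p<1$, and
$$Q=\tfrac12\big(\delta_{\operatorname{diag}(1,0)}+\delta_{\operatorname{diag}(0,1)}\big),\qquad P=pQ+(1-p)\delta_{\mathrm{Id}}.$$
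Lemma 2 gives $\kappa=\log(1/p)$. Since $G_Q(N)=\sum_i(N_{ii}-\sqrt{N_{ii}})$, the matrix $M=\frac18\begin{pmatrix}2&1\\1&2\end{pmatrix}$ is a barycenter of $Q$. Thus $I(M)\le H(Q|P)=\kappa$.

By convexity and the symmetry under conjugation by $\operatorname{diag}(1,-1)$, we can always choose $b_n$ diagonal. For this choice the lower bound fails at $M$. So $I(M)=\kappa$, and the strict inequality in Theorem A(b) cannot be relaxed.

Now modify the choice by setting $b_n=M$ whenever $P_n=Q$. A small ball around $M$ then has probability zero for odd $n$, while $\mathbb P(b_n=M)=e^{-n\kappa+o(n)}$ for even $n$. This sequence satisfies no weak LDP at all.

**Example 2: the multivariate upper bound of [JS] is not always sharp.** We use a stationary point that is not a barycenter, a phenomenon observed in [ABCM]. For $w\in\mathbb R^2$, let $\rho_w$ be the uniform law on the two discs of radius $1/10$ centered at $\pm w$. Put $a=(1,0)$ and $v=(0,2)$, and let $P$ be uniform on $\{\rho_{a+v},\rho_{a-v}\}$.

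For $w=a\pm v$, the map that translates the disc at $sa$ to the disc at $sw$, for $s=\pm1$, is optimal. Indeed, on these discs it is the gradient of the convex function
$$\max_{s=\pm1}\{s\langle w,u\rangle+\chi(u-sa)\}.$$
Here $\chi$ is the convex, $\frac1{10}$-Lipschitz Huber function that equals $\|u\|^2/2$ for $\|u\|\le\frac1{10}$. On each disc, the relevant branch exceeds the other by at least $2(1-\sqrt5/10)-1/5>0$.

The two optimal maps average to the identity, so $I_{\tan}(\rho_a)=0$ by Jensen's inequality. On the other hand, $d^2(\rho_a,\rho_{a\pm v})=4$ and $d^2(\rho_v,\rho_{a\pm v})\le1$. Taking $z=\rho_v$ in (1) gives $I(\rho_a)=\infty$.

**Example 3: without moments, $I_{\tan}$ can be wrong on $\mathbb K_+$.** Let $(e_k)_{k\ge0}$ be an orthonormal basis and $M=\sum_k32^{-k}e_k\otimes e_k$. For $k\ge1$, put
$$T_0=\mathrm{Id}-\tfrac12e_0\otimes e_0,\qquad T_{k,\pm}=T_0+k^2(e_0\pm2^ke_k)\otimes(e_0\pm2^ke_k).$$
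Let $P$ give mass $\frac12$ to $\Sigma_0=T_0MT_0$, and mass $2^{-k-2}$ to each $\Sigma_{k,\pm}=T_{k,\pm}MT_{k,\pm}$. These covariances are injective, and the operators $T$ are the optimal maps from $M$.

Let $Q_k$ give mass $1/(4k^2)$ to each of $\Sigma_{k,\pm}$ and the remaining mass to $\Sigma_0$. Its mean transport map is $\bar T_k=\mathrm{Id}+\frac124^ke_k\otimes e_k$. For $X\sim M$ we have $\|\bar T_kX-X\|_2^2=2^{-k-2}\to0$, and also $H(Q_k|P)\to\log2$. By (8), $I_{\tan}(M)\le\log2$.

Suppose $I(M)<\infty$. Take $Q'_j$ from Proposition 5(b), and put $u_{jk}=k^2Q'_j\{\Sigma_{k,+},\Sigma_{k,-}\}$. Apply (15) with $A=e_0\otimes e_0$ and with $A=e_k\otimes e_k$. As $j\to\infty$, this gives
$$\sum_{k\ge1}u_{jk}\to\tfrac12,\qquad u_{jk}\to0\ \text{ for each }k.$$
Since $c\ge0$ on $\mathbb K$, we have $a_Q\ge Q\{\Sigma\}\,|\Sigma|$ for every $\Sigma$. Also $|\Sigma_{k,\pm}|\ge k^22^k$. Thus $u_{jk}\le2^{1-k}\sup_ia_{Q'_i}$, and this supremum is finite by Lemma 3. The two limits now contradict dominated convergence. Hence $I(M)=\infty$.

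**Example 4: the rate function need not be geodesically convex.** Let
$$N=\operatorname{diag}(\tfrac94,1),\qquad\Sigma_0=\operatorname{diag}(\tfrac14,1),\qquad T_\pm=\begin{pmatrix}1&\pm\frac12\\\pm\frac12&1\end{pmatrix},$$
$$\Sigma_\pm=T_\pm NT_\pm=\begin{pmatrix}\frac52&\pm\frac{13}8\\\pm\frac{13}8&\frac{25}{16}\end{pmatrix}.$$
Let $P$ be uniform on $\{\Sigma_0,\Sigma_+,\Sigma_-\}$. By Theorem C(b), (8) and the separation theorem, $I(M)$ is finite at $M\in\mathbb K_+$ exactly when $\mathrm{Id}$ lies in the convex hull of the three maps $t_M^\Sigma$. So $I(N)$ and $I(\Sigma_0)$ are finite.

The geodesic midpoint of $N$ and $\Sigma_0$ is $\mathrm{Id}$, and $t_{\mathrm{Id}}^\Sigma=\Sigma^{1/2}$. The $(2,2)$ entry of $\Sigma_\pm^{1/2}$ is $43/(4\sqrt{101})>1$, while that of $\Sigma_0^{1/2}$ is $1$. A convex combination equal to $\mathrm{Id}$ would therefore put all its weight on $\Sigma_0^{1/2}\ne\mathrm{Id}$. Hence $I(\mathrm{Id})=\infty$.

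## References

[ABCM] P. C. Álvarez-Esteban, E. del Barrio, J. A. Cuesta-Albertos, C. Matrán, A fixed-point approach to barycenters in Wasserstein space, *J. Math. Anal. Appl.* 441 (2016).

[AC] M. Agueh, G. Carlier, Barycenters in the Wasserstein space, *SIAM J. Math. Anal.* 43 (2011).

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[Ar] M. A. Arcones, Large deviations for M-estimators, *Ann. Inst. Statist. Math.* 58 (2006).

[BJL] R. Bhatia, T. Jain, Y. Lim, On the Bures–Wasserstein distance between positive definite matrices, *Expo. Math.* 37 (2019).

[BZ] R. R. Bahadur, S. L. Zabell, Large deviations of the sample mean in general vector spaces, *Ann. Probab.* 7 (1979).

[CMT] J. A. Cuesta-Albertos, C. Matrán-Bea, A. Tuero-Díaz, On lower bounds for the $L^2$-Wasserstein metric in a Hilbert space, *J. Theoret. Probab.* 9 (1996).

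[dA] A. de Acosta, On large deviations of sums of independent random vectors, in *Probability in Banach Spaces V*, Lecture Notes in Math. 1153, Springer, 1985.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[F] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* 39 (1953).

[G] M. Gelbrich, On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces, *Math. Nachr.* 147 (1990).

[J] A. Q. Jaffe, Fréchet means in infinite dimensions, arXiv:2410.17214.

[JS] A. Q. Jaffe, L. V. Santoro, Large deviations principle for Bures–Wasserstein barycenters, arXiv:2409.11384.

[O] S. Ohta, Barycenters in Alexandrov spaces of curvature bounded below, *Adv. Geom.* 12 (2012).

[WWW] R. Wang, X. Wang, L. Wu, Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition, *Statist. Probab. Lett.* 80 (2010).

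[Z] Y. Zemel, Non-injectivity of Bures–Wasserstein barycentres in infinite dimensions, arXiv:2311.09385.
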